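\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bull}{\hfill\rule{.8ex}{1ex}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the tropical dual Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigoriev proved that univariate tropical polynomials whose degrees
sum to $D$ have a common tropical zero iff their truncated Cayley
matrix $C_{4D}$ has a tropical zero. We prove this by a single
exchange step applied to a minimal tuple of exponents. The argument
gives the factor $1/2$ in place of $4$, and this factor is optimal.
A separate short argument treats arbitrary tropical polynomials in
any number of variables.
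\end{abstract}

\section*{Introduction}

We work in the tropical semi-ring $\RR\cup\{\infty\}$ with
$\oplus=\min$ and $\otimes=+$. A {\it tropical polynomial}
$f=\bigoplus_{K\in A}a(K)\otimes X^{\otimes K}$ in $n$ variables is
given by a finite non-empty set $A\subset\ZZ_{\ge0}^n$ and real
coefficients $a(K)$. It defines the concave function
$f(x)=\min_{K\in A}\{a(K)+K\cdot x\}$. If at least two exponents $K$
attain this minimum, then $x\in\RR^n$ is a {\it tropical zero} of
$f$. The {\it tropical degree} is $\trdeg(f)=\max_{K\in A}|K|$,
where $|K|$ is the sum of the absolute values of the coordinates.

The tropical dual Nullstellensatz says that $f_1,\dots,f_s$ have a
common tropical zero iff the tropical linear system formed by their
shifts $X^{\otimes I}\otimes f_j$, $|I|\le N$, has one, for a
suitable $N$. Grigoriev \cite{G} conjectured this and proved it for
$n=1$ with $N\le4D$, where $D$ is the sum of the tropical degrees.
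Our purpose is to give a simple proof of his theorem.

Section~\ref{section1} recalls the definitions.
Section~\ref{section2} contains the whole proof: we minimize one
function on a finite box of integer points and read off a common
zero from two consecutive coefficients. As in \cite{G}, the
polynomials there are in the convex form. Section~\ref{section3} is
an independent supplement which removes both this convention and the
restriction $n=1$.

The proof in \cite{G} follows the points at which the shifted Newton
polygons touch a solution of the linear system. It shows that they
form convex polygons, classifies the edges of these polygons and
estimates their lengths. Grigoriev and Podolskii \cite{GP} proved
the conjecture for all $n$, with the bound $(n+2)D$, by means of a
dilated Minkowski sum of the extended Newton polyhedra. The closest
work, and the simplest earlier proof known to us, is that of Akian,
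B\'ereau and Gaubert \cite{ABG}. Following Canny and Emiris
\cite{CE} and Sturmfels \cite{S}, they shift the Minkowski sum
generically, use its mixed subdivision to assign a row to each
column, and show that the resulting square matrix is tropically
nonsingular when there is no common zero. Our upper bounds on $N$
also follow from their theorem, so it is the proofs that we claim as
new.

The idea of testing a solution against all the polynomials at once,
that is, against their tropical product, comes from \cite{GP},
\cite{ABG}. What shortens the proof in Section~\ref{section2} is
that we leave the product expanded, with one term for each tuple of
exponents. Each coordinate line in the box of tuples is then a row
of the linear system. As a result no subdivision, generic shift,
assignment of rows to columns or nonsingularity criterion is needed.

Moving a unit from one coordinate to another is a standard device in
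separable convex minimization (see e.~g. \cite{M}). For a pair of
univariate polynomials, common zeroes are also detected by tropical
resultants \cite{T}, \cite{O}. An exchange argument of another kind,
on the permutations in the Sylvester matrix, appears in \cite{O},
\cite{HS}.

\section{Cayley matrix and convex form}\label{section1}

Consider a system of tropical polynomials
\begin{equation}\label{system}
f_j=\bigoplus_{K\in A_j}a_j(K)\otimes X^{\otimes K},\qquad 1\le j\le s,
\end{equation}
and put $d_j:=\trdeg(f_j)$, $D:=d_1+\cdots+d_s$. The truncated {\it
Cayley matrix} $C_N$ (a Macaulay matrix in the terminology of
\cite{GP}, \cite{ABG}) has a row $(I,j)$ for every $1\le j\le s$ and
every $I\in\ZZ^n$ with $|I|\le N$. This row has the entry $a_j(K)$
in the column $I+K$ for $K\in A_j$, and $\infty$ elsewhere. Columns
without finite entries are omitted. A {\it tropical zero} of $C_N$
is a vector $y=(y_J)$, indexed by the columns, such that in every
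row $(I,j)$ the minimum
\begin{equation}\label{row}
\min_{K\in A_j}\{a_j(K)+y_{I+K}\}
\end{equation}
is attained at least twice. As in \cite{G}, all tropical zeroes have
real coordinates.

If $x$ is a tropical zero of (\ref{system}), then $y_J:=J\cdot x$ is
a tropical zero of every $C_N$, since the terms of (\ref{row})
differ from those of $f_j(x)$ by the constant $I\cdot x$. So only
the converse needs a proof.

In \cite{G} polynomials are taken in the {\it convex form}
throughout. For $n=1$ this means that $A_j$ consists of consecutive
integers and that $a_j$ is convex, i.~e. the differences
$a_j(k)-a_j(k-1)$ are non-decreasing in $k$.

\section{Tropical effective dual Nullstellensatz in one
variable}\label{section2}

Theorem 4.1 of \cite{G} is the case $N=4D$ of the following
statement.

\begin{theorem}\label{theorem1}
Let $f_1,\dots,f_s$ be univariate tropical polynomials in the convex
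form, and let $N\ge D/2$ be an integer. Then $f_1,\dots,f_s$ have a
common tropical zero iff $C_N$ has a tropical zero.
\end{theorem}
{\bf Proof}. Let $y$ be a tropical zero of $C_N$. On the box
$A_1\times\cdots\times A_s$ define
$$w(k_1,\dots,k_s):=a_1(k_1)+\cdots+a_s(k_s)+y_{k_1+\cdots+k_s-N}.$$
When only $k_j$ varies, the values of $w$ are, up to an additive
constant, the terms of (\ref{row}) for the row $(i,j)$ with
$i=\sum_{m\ne j}k_m-N$. This is a row of $C_N$ because
$-N\le i\le D-N\le N$. Hence $w$ is well defined, and on every
coordinate line of the box its minimum is attained at least twice.

Among the points minimizing $w$ on the whole box choose
$(k_1,\dots,k_s)$ with the largest sum of coordinates. For each $j$,
replacing $k_j$ alone by a suitable $l_j\ne k_j$ gives another
minimizer, and $l_j<k_j$ by our choice. In particular $l_j+1$ and
$k_j-1$ belong to $A_j$. Put
$$b_j:=a_j(k_j)-a_j(k_j-1).$$

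\begin{lemma}\label{lemma}
$b_1=\cdots=b_s$.
\end{lemma}
{\bf Proof of Lemma~\ref{lemma}}. Let $j\ne m$. Take the minimizer
in which $k_j$ is replaced by $l_j$, raise its $j$-th coordinate by
$1$ and lower its $m$-th coordinate by $1$. The index of $y$ stays
the same, and $w$ cannot decrease. Therefore
$$b_m\le a_j(l_j+1)-a_j(l_j)\le b_j,$$
where the second inequality holds since $a_j$ is convex and
$l_j+1\le k_j$. By symmetry $b_m=b_j$. \bull

Denote the common value by $b$. For every $j$ the convex function
$k\mapsto a_j(k)-bk$ takes equal values at the consecutive points
$k_j-1$ and $k_j$, so it attains its minimum at both. Thus $x=-b$ is
a tropical zero of every $f_j$, which proves
Theorem~\ref{theorem1}. \bull

The question of improving the factor $4$ is raised at the end of
\cite{G}. The next example shows that one cannot go below $1/2$.

\begin{remark}\rm
Let $f_1=0\oplus X$ and
$f_2=\bigoplus_{k=0}^{2N+2}(-k)\otimes X^{\otimes k}$, so that
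$N=(D-3)/2$. The only tropical zero of $f_1$ is $0$, and that of
$f_2$ is $1$. Nevertheless $y_l:=\max\{0,\,l-N-1\}$ is a tropical
zero of $C_N$. Indeed, let $|i|\le N$. In the row $(i,1)$ we have
$y_i=y_{i+1}=0$. The terms of the row $(i,2)$ are
$i+\max\{-l,\,-N-1\}$ for $i\le l\le i+2N+2$, and both $l=N+1$ and
$l=N+2$ give the minimum.
\end{remark}

\section{Arbitrary tropical polynomials in several
variables}\label{section3}

Passing to the convex form keeps the tropical zeroes of a polynomial
but changes its Cayley matrix. The results of \cite{GP}, \cite{ABG}
hold without this passage and for all $n$. We give a short proof in
that generality too. The choice of the row $(J-K,j)$ below is the
Canny--Emiris rule used in \cite{ABG}. A choice of a nearest point
takes the place of the generic shift and of the nonsingularity
argument.

\begin{theorem}\label{theorem2}
For arbitrary tropical polynomials (\ref{system}) in $n$ variables
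and any integer $N\ge D$, the system has a tropical zero iff $C_N$
has one. For $n=1$ it suffices that $N\ge D/2$.
\end{theorem}
{\bf Proof}. Let $N\ge D$ and let $y$ be a tropical zero of $C_N$.
For $J\in\ZZ_{\ge0}^n$ with $|J|\le D$ put
$$g_J(z):=y_J+f_1(z)+\cdots+f_s(z)-J\cdot z,\qquad z\in\RR^n,$$
where $y_J:=0$ if $J$ is not a column of $C_N$. Each $g_J$ is a
minimum of finitely many affine functions. So, if it is bounded
above, it attains its maximum $\mu_J$ (a feasible bounded linear
program has an optimal solution), and it does so on a closed convex
set $M_J$. At least one $g_J$ is bounded above: take
$J=K_1+\cdots+K_s$ with any $K_j\in A_j$.

Among the $J$ with $g_J$ bounded above choose one with the least
$\mu_J$ and, subject to this, with the largest Euclidean distance
from the origin to $M_J$. Let $x$ be the point of $M_J$ nearest to
the origin. We claim that $x$ is a tropical zero of (\ref{system}).

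Suppose that for some $j$ the minimum in $f_j(x)$ is attained at a
single exponent $K$. Put $I:=J-K$ and
$$h(z):=y_J+a_j(K)+\sum_{m\ne j}f_m(z)-I\cdot z.$$
The function $h$ is concave and coincides with $g_J$ near $x$. Hence
$x$ is a local, and so a global, maximum of $h$, and $\max h=\mu_J$.
The convex set $M$ on which $h$ attains this value coincides with
$M_J$ near $x$. So $x$ is a local minimum of the strictly convex
function $\|z\|^2$ on $M$, and therefore
\begin{equation}\label{nearest}
\|z\|>\|x\|\quad\mbox{for all }z\in M\setminus\{x\}.
\end{equation}

Next, for a constant $c$, all $t\ge0$ and every coordinate unit
vector $e_\nu$ we have
$$h(te_\nu)\ge c-tI_\nu,\qquad
h(-t,\dots,-t)\ge c+t\,(I_1+\cdots+I_n-D+d_j).$$
As $h$ is bounded above, we get $I\in\ZZ_{\ge0}^n$ and
$|I|\le D-d_j$. Thus $(I,j)$ is a row of $C_N$. Its minimum
(\ref{row}) is attained at some $L\ne K$, so that
$a_j(L)+y_{I+L}\le a_j(K)+y_J$. The vector $J':=I+L$ is non-negative
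with $|J'|\le D$, and for all $z$
$$g_{J'}(z)-h(z)\le f_j(z)-a_j(L)-L\cdot z\le0.$$
The last inequality is strict at $z=x$ because $L\ne K$.

It follows that $\mu_{J'}\le\mu_J$, whence $\mu_{J'}=\mu_J$ by the
choice of $J$, and then $M_{J'}\subset M\setminus\{x\}$. By
(\ref{nearest}) the closed set $M_{J'}$ is strictly farther from the
origin than $M_J$. This contradicts the choice of $J$ and proves the
claim.

For $n=1$ we have used only the rows $(i,j)$ with $0\le i\le D$. If
$y$ is a tropical zero of $C_N$ with $N\ge D/2$, then the shifted
vector $(y_{l-N})_l$ satisfies all these rows, and the same argument
applies to it. \bull

\end{document}
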